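\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{la}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{cor}{Corollary}

\def\C{\mathbb C}
\def\N{\mathbb N}
\def\M{\mathcal M}
\def\R{\mathcal R}
\def\eps{\varepsilon}

\begin{document}
\title[Algebraically dependent compositions]{Algebraically dependent compositions of entire functions and algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Bergweiler proved that if one of two permutable transcendental entire functions $f$ and $g$ is differentially algebraic, then so is the other. We reach the same conclusion when $f\circ g$ and $g\circ f$ are only algebraically dependent. More generally, if $f$ is differentially algebraic and $f\circ h$ and $h\circ g$ are algebraically dependent for some nonconstant entire function $h$, then $g$ and $h$ are differentially algebraic. There is no growth hypothesis.
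\end{abstract}
\maketitle

\section{Introduction}
An analytic function is called \emph{differentially algebraic} if it solves a nontrivial algebraic differential equation with rational coefficients. Our main result is the following.

\begin{thm}\label{main}
Let $f$ be a nonconstant meromorphic function in $\C$, let $g$ be a transcendental entire function and let $h$ be a nonconstant entire function. Suppose that
\[
P(f\circ h,\,h\circ g)=0
\]
for some nonzero polynomial $P$ in two variables. If $f$ is differentially algebraic, then so are $g$ and $h$.
\end{thm}

Applying this to the triples $(f,f,g)$ and $(g,g,f)$ gives a symmetric statement.

\begin{cor}
Let $f$ and $g$ be transcendental entire functions for which $f\circ g$ and $g\circ f$ are algebraically dependent. Then either both $f$ and $g$ are differentially algebraic, or neither is.
\end{cor}

For \emph{permutable} functions, meaning that $f\circ g=g\circ f$, the corollary is a theorem of Bergweiler~\cite{Ber05}. It was preceded by a result of Zheng and Zhou~\cite{ZZ} on linear differential equations and functions of finite order. Permutable solutions of linear equations were studied further, under growth restrictions, by Hua, Vaillancourt and Wang~\cite{HVW}.

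Theorem~\ref{main} weakens permutability in two ways. First, equality is replaced by an algebraic relation. For instance, if $f(z)=\cos z$ and $g(z)=\cos z+1$, then $(f\circ g,g\circ f)$ parametrizes a conic. Second, the two occurrences of the same function in the commutation relation may be different functions. In particular the theorem covers the semiconjugacy equation
\begin{equation}\label{semi}
f\circ h=h\circ g,
\end{equation}
whose dynamics was investigated by Bergweiler and Hinkkanen~\cite{BH}. The assumption that $g$ is transcendental cannot be omitted. Indeed, a Poincar\'e function $h$ of $f=\exp$ solves~\eqref{semi} with $g(z)=\lambda z$, and it is not differentially algebraic (Lemma~\ref{poincare}).

The proof in~\cite{Ber05} rests on Baker's theorem~\cite[Satz~7]{Bak58} that each of two permutable transcendental entire functions is dominated by an iterate of the other. Comparing maximum moduli in~\eqref{semi} gives no such bound, because a priori $f$ might grow much faster than $g$. Most of our work goes into obtaining the bound from the differential equation instead. We write $g^n$ for the $n$-th iterate of $g$.

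\begin{thm}\label{growth}
Let $f,g,h$ be nonconstant entire functions satisfying~\eqref{semi}, with $g$ transcendental and $f$ differentially algebraic. Then there is $n\in\N$ such that $M(r,h)\le M(r,g^n)$ for all large $r$.
\end{thm}

Once such a bound is available, even on a sequence of radii, a variant of Bergweiler's argument excludes all differential relations.

\begin{thm}\label{indep}
Let $g$ be a transcendental entire function and let $h$ be an entire function which is not differentially algebraic. Suppose that $M(r,h)\le M(r,g^n)$ for some $n$ and arbitrarily large $r$. Then $h,h\circ g,h\circ g^2,\dots$ and all their derivatives are algebraically independent over $\C(z)$.
\end{thm}

We have not been able to remove the growth hypothesis from Theorem~\ref{indep}. Doing so would allow $z$ and derivatives to appear in the relation in the corollary. Our method also does not decide whether the differential equation in Theorem~\ref{main} can be imposed on $g$ instead of $f$.

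The proof of Theorem~\ref{growth} uses the \emph{symmetries} of an entire function $b$, by which we mean the germs of univalent maps $\varphi$ with $b\circ\varphi=b$. If $h$ grows faster than every $g^n$, we apply the method of Steinmetz~\cite{Ste80} on the curves $g^n(z_1)=g^n(z_2)$ (Lemmas~\ref{steinmetz} and~\ref{key}). It turns out that the symmetries of all iterates of $g$ then locally satisfy a single differential equation, which is impossible (Lemma~\ref{dense}). Lemma~\ref{reduce} reduces algebraic dependence to~\eqref{semi}. For the notation and basic results of Nevanlinna theory we refer to~\cite{Hay64}.

\section{Lemmas}
Compositions of differentially algebraic functions are differentially algebraic~\cite[p.~269]{Ost}. By the chain rule, so are local inverses. We use both facts without comment.

P\'olya's inequality (see~\cite[Theorem~2.9]{Hay64}) states that there is $c>0$ such that
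\begin{equation}\label{polya}
M(r,b\circ g)\ge M\bigl(c\,M(r/2,g),b\bigr)
\end{equation}
for nonconstant entire $b,g$ and large $r$.

\begin{la}\label{gap}
If $b$ is nonconstant and entire, $g$ is transcendental and entire, and $K\ge1$, then $\log M(Kr,b)=o(T(r,b\circ g))$ as $r\to\infty$.
\end{la}
{\em Proof}.
We have $3T(r,b\circ g)\ge\log M(r/2,b\circ g)\ge\log M(cM(r/4,g),b)$. Here $cM(r/4,g)$ eventually exceeds any power of $Kr$, and $\log M(r,b)$ is unbounded and convex in $\log r$.\qed

\medskip
The next lemma collects results of Baker~\cite{Bak68} and Bergweiler~\cite{Ber95}; see also~\cite[\S2.2]{AB}.

\begin{la}\label{poincare}
Let $g$ be transcendental and entire. The repelling periodic points of $g$ are dense in its Julia set, which is nonempty and perfect. Let $z_0$ be such a point, of period $p$ and multiplier $\lambda$. Then the Poincar\'e function, that is, the entire function $\Psi$ with $\Psi(\lambda t)=g^p(\Psi(t))$, $\Psi(0)=z_0$ and $\Psi'(0)=1$, is not differentially algebraic.
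\end{la}

We need Steinmetz's theorem on a connected Riemann surface $X$. Call a sequence $(\mu_k)$ of compactly supported probability measures on $X$ \emph{admissible} if $\inf_k\int s\,d\mu_k>-\infty$ for every subharmonic function $s\not\equiv-\infty$ on $X$. Put $m_k(F)=\int\log^+|F|\,d\mu_k$. If $x$ is holomorphic on $X$ and $m_k(x)\to\infty$, let $\R(x)$ be the ring of holomorphic functions $F$ on $X$ with $m_k(F)=O(m_k(x))$.

In the classical case $X=\C$ and $\mu_k$ is normalized arc length on $|z|=r_k$, where $r_k\to\infty$. Given a nonconstant entire function $x$, we take the $r_k$ outside a suitable set of finite measure. By the lemma on the logarithmic derivative, $\R(x)$ then contains $z$ and all derivatives of $x$.

The proof below adapts the auxiliary function method of~\cite{Ste80,GO}.

\begin{la}\label{steinmetz}
Let $(\mu_k)$ be admissible, $m_k(x)\to\infty$ and $h_1,\dots,h_J\in\R(x)$.

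{\rm(a)} Suppose that the $h_j$ are linearly independent over $\C(x)$. Then for almost every $w\in\C$ there is no nonzero $(\gamma_j)\in\C^J$ for which $\sum_j\gamma_jh_j/(x-w)$ is holomorphic on $X$.

{\rm(b)} If $F_1,\dots,F_J$ are entire and linearly independent over $\C(z)$, and $\sum_jh_jF_j(x)=0$, then all $h_j$ vanish.
\end{la}
{\em Proof}.
(a) Pass to a subsequence with $\sum1/m_k(x)<\infty$. By Fubini's theorem the area integral of $m_k(1/(x-w))$ over $w\in\C$ is $\pi/2$. Hence for almost every $w$,
\begin{equation}\label{nondef}
m_k\bigl(1/(x-w)\bigr)=o(m_k(x)).
\end{equation}
Choose $N\in\N$ with $\sum_jm_k(h_j)\le(N-1)m_k(x)$ for large $k$. Suppose that $JN+1$ distinct points $w_l$ satisfy~\eqref{nondef} and admit nonzero vectors $(\gamma_{lj})_j$ as in the statement. There are constants $c_l$, not all zero, with $\sum_lc_l\gamma_{lj}w_l^i=0$ for all $j$ and $0\le i<N$. The rational functions
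\[
R_j(w)=\sum_l\frac{c_l\gamma_{lj}}{w-w_l}
\]
do not all vanish, and they are $O(|w|^{-N})$ at $\infty$. Thus $E=\sum_jR_j(x)h_j$ is holomorphic, $E\not\equiv0$, and
\[
\log|E|\le\sum_j\log^+|h_j|-N\log^+|x|+\sum_l\log^+\frac1{|x-w_l|}+O(1).
\]
This gives $\int\log|E|\,d\mu_k\to-\infty$, contrary to admissibility.

(b) Otherwise we may assume that $h_1,\dots,h_s$, where $s\ge1$, is a maximal subsystem independent over $\C(x)$. Write $c(x)h_j=\sum_{i\le s}c_{ji}(x)h_i$ with polynomials $c\ne0$ and $c_{ji}$, and put $G_i=\sum_jc_{ji}F_j$. Then $\sum_ih_iG_i(x)=0$, so $\sum_iG_i(w)h_i/(x-w)$ is holomorphic for every $w$. By~(a) we have $G_1=0$. This is impossible since $c_{11}=c$.\qed

\medskip
For an expression $Q$ in $z,Y_0,Y_1,\dots$ we write $Q[\psi]$ for the result of substituting $\psi^{(i)}$ for $Y_i$. In the next proof we rescale a differential equation at a repelling point and then apply Steinmetz's method to the Poincar\'e function. Aschenbrenner and Bergweiler~\cite{AB} used this strategy for equations satisfied by the iterates themselves.

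\begin{la}\label{dense}
Let $z_0$ be a repelling periodic point of a transcendental entire function $g$, and let $h$ be univalent in a disc $U$ about $z_0$. Let $Q$ be a nonzero polynomial in $Y_1,\dots,Y_m$ whose coefficients are holomorphic functions of $(z,Y_0)\in h(U)\times h(U)$. Then some iterate of $g$ has a symmetry $\varphi$, with source and target in $U$, such that $Q[h\circ\varphi\circ h^{-1}]\ne0$.
\end{la}
{\em Proof}.
Suppose not, and let $p,\lambda,\Psi$ be as in Lemma~\ref{poincare}. Conjugation by $h\circ\Psi$, which is univalent near $0$, transforms $Q$ into a nonzero expression $\widetilde Q$ of the same kind, with coefficients holomorphic near $(0,0)$. Expand
\[
\widetilde Q(\eps t,\eps Y_0,Y_1,\eps^{-1}Y_2,\dots,\eps^{1-m}Y_m)=\sum_{j\ge j_0}\eps^jQ_j(t,Y_0,\dots,Y_m).
\]
Here the $Q_j$ are polynomials and $Q_{j_0}\ne0$.

Let $\sigma$ be a symmetry of $\Psi$. Put $\eps=\lambda^{-n}$ and $\sigma_n(t)=\eps\sigma(t/\eps)$. Then $\sigma_n$ is a symmetry of $\Psi(t/\eps)=g^{pn}(\Psi(t))$, and its source and target tend to $0$. For large $n$ the germ $\Psi\circ\sigma_n\circ\Psi^{-1}$ is therefore a symmetry of $g^{pn}$ near $z_0$, so $\widetilde Q[\sigma_n]=0$. Letting $n\to\infty$ we obtain $Q_{j_0}[\sigma]=0$.

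Now let $\omega$ be a branch of $\Psi^{-1}$ on a disc. Take $w$ in this disc such that $w$ is not a critical value of $\Psi$ and $Q_{j_0}(t,\omega(w),Y_1,\dots,Y_m)$ is not the zero polynomial. This excludes only countably many $w$. At each point $t$ with $\Psi(t)=w$, the germ $\sigma=\omega\circ\Psi$ is a symmetry of $\Psi$ with $\sigma(t)=\omega(w)$. The vector $(\sigma'(t),\dots,\sigma^{(m)}(t))$ is the image of $(\Psi'(t),\dots,\Psi^{(m)}(t))$ under a triangular polynomial automorphism depending only on $w$. Hence a nonzero polynomial in $t,\Psi',\dots,\Psi^{(m)}$, of degree bounded independently of $w$, vanishes at all zeros of $\Psi-w$. These zeros are simple. By Lemma~\ref{steinmetz}(a), the monomials in $t,\Psi',\dots,\Psi^{(m)}$ are linearly dependent over $\C(\Psi)$. This contradicts Lemma~\ref{poincare}.\qed

\medskip
Next we consider the vector fields which preserve the differential equations of a given function. This point of view, and the bound in~(a), go back to Lie; compare the use of Malgrange's groupoids in~\cite{Cas}. We write $\partial=d/dz$.

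\begin{la}\label{lie}
To every nonconstant differentially algebraic entire function $u$ one can assign a monic operator $L_u\in\C(z)[\partial]$ with the following properties.

{\rm(a)} The order of $L_u$ is at most $3$.

{\rm(b)} If $f$ is another such function, then $L_u$ is a right factor of $L_{f\circ u}$.

{\rm(c)} Let $\psi\colon\Delta\to\Delta'$ be a conformal map with $u\circ\psi=u$. Suppose that entire functions which are linearly independent over $\C(z)$ remain so over $E=\C(z,\psi,\psi',\dots)$. Then $v\mapsto(v\circ\psi)/\psi'$ maps the meromorphic solutions of $L_uv=0$ in $\Delta'$ onto those in $\Delta$. If $\psi$ is not algebraic, then $L_u$ has positive order.
\end{la}
{\em Proof}.
Let $\M(\Delta)$ be the field of meromorphic functions in a domain $\Delta$. For a differential field $K$ put $K\{Y\}=K[Y_0,Y_1,\dots]$, with $\partial Y_i=Y_{i+1}$. Let $I=\{P\in\C(z)\{Y\}:P[u]=0\}$, and let $I_\Delta$ be the ideal generated by $I$ in $\M(\Delta)\{Y\}$. Then
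\begin{equation}\label{tensor}
\M(\Delta)\{Y\}/I_\Delta=\M(\Delta)\otimes_{\C(z)}\C(z)[u,u',\dots].
\end{equation}
This ring is a domain, because $\C(z)$ is algebraically closed in $\M(\C)$. So for each $N$ the ideal $I_\Delta\cap\M(\Delta)[Y_0,\dots,Y_N]$ is prime, and its dimension does not depend on $\Delta$.

For $v\in\M(\Delta)$ let $D_v$ be the $\M(\Delta)$-linear derivation with $D_vY_i=\partial^i(vY_1)$. It commutes with $\partial$, and $[D_v,D_w]=D_{v'w-vw'}$. Hence
\[
\mathfrak g_\Delta=\{v\in\M(\Delta):D_vI_\Delta\subset I_\Delta\}
\]
is closed under the bracket $v'w-vw'$.

For $P\in I$ write $D_vP=\sum_iv^{(i)}P_i$, where the $P_i\in\C(z)\{Y\}$ do not depend on $v$, and put $\Lambda_P=\sum_iP_i[u]\partial^i$. Thus
\[
\Lambda_Pv=\frac{d}{d\eps}P[u+\eps vu']\Big|_{\eps=0}.
\]
Expanding the coefficients of $\Lambda_P$ in a basis of $\M(\C)$ over $\C(z)$ splits $\Lambda_P$ into finitely many \emph{components} in $\C(z)[\partial]$. By~\eqref{tensor}, $D_vP\in I_\Delta$ exactly when all components annihilate $v$. If $P\ne0$ has least order, and then least degree in its highest variable, then $\Lambda_P\ne0$. We define $L_u$ as the monic generator of the left ideal generated by the components of all $\Lambda_P$. Then
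\[
\mathfrak g_\Delta=\{v\in\M(\Delta):L_uv=0\}.
\]

(a) Suppose that $L_u$ has order $d\ge2$. At a regular point there are solutions with zeros of exact orders $d-2$ and $d-1$. Their bracket is a solution with a zero of exact order $2d-4$. Thus $2d-4\le d-1$.

(b) Let $P\in\C[z]\{Y\}$ satisfy $P[f\circ u]=0$. Apply the chain rule, pass to a basis over $\C(z)$ and clear denominators. This gives an identity
\[
c(w)\,P[f\circ w]=\sum_jP_j[w]\,F_j(w),
\]
valid for all holomorphic functions $w$. Here $c\ne0$ is a polynomial, $P_j\in\C[z]\{Y\}$, and the $F_j$ are entire and linearly independent over $\C(z)$. For $w=u$, Lemma~\ref{steinmetz}(b) shows that $P_j[u]=0$ for all $j$. Taking $w=u+\eps vu'$ and differentiating at $\eps=0$ we get
\[
c(u)\Lambda_P=\sum_jF_j(u)\Lambda_{P_j},
\]
where $\Lambda_P$ is formed for $f\circ u$ and $\Lambda_{P_j}$ for $u$. So $L_u$ is a right factor of $\Lambda_P$ in $\M(\C)[\partial]$, and hence of each component of $\Lambda_P$.

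(c) Define a ring isomorphism $\psi^*\colon\M(\Delta')\{Y\}\to\M(\Delta)\{Y\}$ by composing coefficients with $\psi$ and sending $Y_i$ to $\partial_\psi^iY_0$, where $\partial_\psi=(1/\psi')\partial$. If $P\in I$, then $\psi^*P\in E\{Y\}$ and $(\psi^*P)[u]=P[u]\circ\psi=0$. The hypothesis on $E$ yields
\begin{equation}\label{EI}
\psi^*P\in E\cdot I.
\end{equation}
Hence $\psi^*I_{\Delta'}\subset I_\Delta$. In the variables $Y_0,\dots,Y_N$ this is an inclusion of prime ideals of equal dimension, so $\psi^*I_{\Delta'}=I_\Delta$. Since $\psi^*D_v=D_{(v\circ\psi)/\psi'}\psi^*$, the first claim follows.

Suppose that $\psi$ is not algebraic. It is differentially algebraic, being a branch of $u^{-1}\circ u$. Let $R[\psi]=0$ be an equation over $\C(z)$ of least order $m\ge1$ and least degree in $Y_m$. After shrinking $\Delta$, the linear equation $\sum_iR_{Y_i}[\psi]\,\eta^{(i)}=0$ has a holomorphic solution $\eta\ne0$. Let $\delta\colon E\to\M(\Delta)$ be the derivation over $\C(z)$ given on a transcendence basis by $\delta\psi^{(i)}=\eta^{(i)}$, $0\le i<m$. The equation for $\eta$ gives $\delta\psi^{(m)}=\eta^{(m)}$. Hence $\delta\partial-\partial\delta$ vanishes on that basis, and so on $E$. Let $\delta$ act on $E\{Y\}$ through the coefficients.

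Put $v=\eta/\psi'$. The derivation $\delta+D_v-v\partial$ annihilates $\psi$ and $Y_0$. It commutes with $\partial_\psi$, because
\[
[\delta,\partial_\psi]=-\frac{\eta'}{(\psi')^2}\,\partial=[v\partial,\partial_\psi]
\quad\text{and}\quad[D_v,\partial_\psi]=0.
\]
It therefore annihilates $\psi^*P$ for all $P\in I$. By~\eqref{EI},
\[
D_v\psi^*P=v\,\partial\psi^*P-\delta\psi^*P\in I_\Delta.
\]
The $\psi^*P$ generate $I_\Delta$, so $v$ is a nonzero solution of $L_uv=0$.\qed

\medskip
The next lemma controls algebraic symmetries. For polynomials $x$ and $y$ the equation occurring in it was studied by Baker and Gross~\cite{BG}.

\begin{la}\label{four}
Let $u$ be a nonconstant entire function. Let $x$ and $y$ be nonconstant rational functions without poles in $\C\setminus\{0\}$ such that $u\circ x=u\circ y$ and $(x,y)$ is injective outside a finite set. Then $x$ and $y$ have degree at most $4$.
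\end{la}
{\em Proof}.
By symmetry it suffices to show that a pole of $x$ has order $n\le2$. Choose a local coordinate $t$, equal to $\infty$ at the pole, with $x=t^n$. Then $y$ has a pole there too, since otherwise $u$ would be bounded. For large $\rho$ the image of $|t|=\rho$ under $y$ winds around $0$, and the maximum of $|u|$ on this curve is $M(\rho^n,u)$. By the maximum principle the curve meets the circle of radius $\rho^n$. So the pole of $y$ also has order $n$.

Writing $x=e^\zeta$ and $y=e^{\phi(\zeta)}$, we have
\[
\phi(\zeta)=\zeta+c_0+\sum_{j\ge1}c_je^{-j\zeta/n}
\]
in a right half-plane. The maps of this form which preserve $U=u\circ\exp$ are a group under composition. It contains $\phi$ and $T(\zeta)=\zeta+2\pi i$, and $T^n$ is central.

Suppose that $n\ge3$. Since $(x,y)$ is not invariant under $t\mapsto e^{4\pi i/n}t$, the commutator $\chi=\phi^{-1}T^2\phi T^{-2}$ is not the identity. Thus $\chi(\zeta)-\zeta\sim\alpha e^{-\beta\zeta}$ as $\operatorname{Re}\zeta\to+\infty$, where $\alpha\ne0$ and $\beta>0$. For $T\chi T^{-1}$ the same holds with $\alpha e^{2\pi i\beta}$ in place of $\alpha$.

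Let $\zeta_s$ be a point of the circle $|\zeta-s|=1$ at which $|U|$ is maximal, and let $s\to+\infty$. Neither $\chi(\zeta_s)$ nor $\chi^{-1}(\zeta_s)$ lies inside the circle. Hence the angle between $\alpha e^{-\beta\zeta_s}$ and the tangent line at $\zeta_s$ tends to $0$. The same applies to $\alpha e^{2\pi i\beta}e^{-\beta\zeta_s}$, so $e^{2\pi i\beta}=\pm1$. Consequently all the maps $\chi_j=T^{2j}\chi T^{-2j}$ have the same leading term as $\chi$, and $\chi_0\cdots\chi_{n-1}(\zeta)-\zeta\sim n\alpha e^{-\beta\zeta}$. But $\chi_0\cdots\chi_{n-1}=\phi^{-1}T^{2n}\phi T^{-2n}$ is the identity.\qed

\begin{la}\label{key}
Let $u,a,b$ be nonconstant entire functions, with $u$ differentially algebraic, and suppose that
\begin{equation}\label{fast}
\limsup_{r\to\infty}\frac{\log M(r,a)}{\log M(Kr,b)}=\infty\quad\text{for every }K\ge1.
\end{equation}
Let $\varphi$ be a symmetry of both $b$ and $u\circ a$, with $a'\ne0$ at its source and target, and put $\psi=a\circ\varphi\circ a^{-1}$. Then one of the following holds.

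{\rm(i)} The functions $z^i\psi(z)^j$, $0\le i,j\le4$, are linearly dependent over $\C$.

{\rm(ii)} $L_u$ has positive order, and $L_uv=0$ implies $L_u((v\circ\psi)/\psi')=0$.
\end{la}
{\em Proof}.
Let $X$ be the normalization of the irreducible component of the curve $b(z_1)=b(z_2)$ which contains the graph of $\varphi$, and let $p_0\in X$ correspond to the germ $\varphi$. The functions $x=a(z_1)$ and $y=a(z_2)$ are holomorphic on $X$. We have $u(x)=u(y)$, and $y=\psi(x)$ near $p_0$.

For large $r$ let $X_r$ be the component of $\{\max(|z_1|,|z_2|)<r\}\subset X$ containing $p_0$. It is relatively compact and regular for the Dirichlet problem. Let $\mu_r$ be its harmonic measure at $p_0$. If $s\not\equiv-\infty$ is subharmonic on $X$, then $\int s\,d\mu_r$ is finite and nondecreasing in $r$. So the $\mu_r$ are admissible along any sequence $r\to\infty$. Let $H_r$ be the harmonic function in $X_r$ with boundary values $\log^+|x|+\log^+|y|$, and put $\tau(r)=H_r(p_0)$.

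\smallskip
\emph{Step 1. There is an absolute constant $K$ such that}
\begin{equation}\label{lower}
\tau(K\rho)\ge\tfrac12\log M(\rho,a)\quad\text{for large }\rho.
\end{equation}
Let $K>2$ and $r=K\rho$. The components of $\{|a|>M(\rho,a)\}$ are unbounded, so this set contains an arc $\Gamma$ crossing the annulus $2\rho\le|z|\le r$. Let $\omega$ be the harmonic measure of $|z|=r$ in $\{|z|<r\}\setminus\Gamma$. By Beurling's projection theorem~\cite[Chapter~III]{GM} we have $\omega(z)\le CK^{-1/2}$ for $|z|<\rho$, with an absolute constant $C$. Fix $K$ so that this bound is at most $1/4$.

On the open subset of $X_r$ where $z_1,z_2\notin\Gamma$ the maximum principle gives
\[
H_r\ge\bigl(1-\omega(z_1)-\omega(z_2)\bigr)\log M(\rho,a).
\]
Indeed, at a boundary point with $z_1\in\Gamma$ or $z_2\in\Gamma$ we have $H_r\ge\log^+|x|+\log^+|y|\ge\log M(\rho,a)$. At any other boundary point $\omega(z_1)$ or $\omega(z_2)$ tends to $1$. Evaluating at $p_0$ proves~\eqref{lower}.

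By~\eqref{fast} there are $\rho_k\to\infty$ with $\log M(2K\rho_k,b)=o(\log M(\rho_k,a))$. Borel's growth argument gives $r_k\in[K\rho_k,K\rho_k+1]$ such that
\[
\tau(r_k+\delta_k)\le2\tau(r_k),\quad\text{where }\delta_k=1/\tau(r_k).
\]
(Otherwise, iterating $r\mapsto r+1/\tau(r)$ would show that $\tau$ is unbounded on this interval.) Put $B_k=M(r_k+1,b')$. By~\eqref{lower} and Cauchy's estimate,
\begin{equation}\label{small}
\tau(r_k)\to\infty\quad\text{and}\quad\log^+B_k=o(\tau(r_k)).
\end{equation}
From now on $m_k$ refers to $\mu_{r_k}$. We pass to a subsequence and, if necessary, interchange $z_1$ and $z_2$, so that $m_k(x)\ge\tau(r_k)/2$. The interchange replaces $\psi$ by $\psi^{-1}$. This is harmless, since~(i) and the conclusions of Lemma~\ref{lie}(c) are invariant under inversion.

\smallskip
\emph{Step 2. The germ $\psi$ satisfies the hypothesis of Lemma~\ref{lie}{\rm(c)}.}
The vector field
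\[
\xi=b'(z_2)\frac{\partial}{\partial z_1}+b'(z_1)\frac{\partial}{\partial z_2}
\]
is tangent to the curve $b(z_1)=b(z_2)$, which is smooth wherever $\xi\ne0$. Let $p\in\overline{X_{r_k}}$ be a point with $\xi\ne0$, and let $0<\delta\le1$. The complex flow of $\xi$ starting at $p$ gives a holomorphic map
\begin{equation}\label{flow}
\{|t|<\delta/B_k\}\longrightarrow X_{r_k+\delta},\qquad0\mapsto p.
\end{equation}
By Harnack's inequality, $\log^+|x|\le3H_{r_k+\delta}(p)$ on the image of the disc of half the radius. Cauchy's estimate now gives
\[
\log^+|\xi^jx(p)|\le3H_{r_k+\delta}(p)+j\log^+(2B_k/\delta)+\log j!
\]
for $j\ge1$. This is trivially true also where $\xi=0$. We take $\delta=\delta_k$ and integrate with respect to $\mu_{r_k}$. The integral of $H_{r_k+\delta_k}$ is $\tau(r_k+\delta_k)$, so $\xi^jx\in\R(x)$. In the same way $\xi^jy\in\R(x)$ for $j\ge0$. Since $\xi x\not\equiv0$, all the functions $\psi^{(j)}(x)$ lie in the quotient field of $\R(x)$. The claim follows from Lemma~\ref{steinmetz}(b).

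In particular, (ii) holds if $\psi$ is not algebraic.

\smallskip
\emph{Step 3. If $\psi$ is algebraic, then {\rm(i)} holds.}
Let $Z$ be the normalization of the irreducible affine algebraic curve containing the graph of $\psi$. We denote its coordinate functions again by $x,y$. The map $(x,y)$ lifts to a nonconstant holomorphic map $\Phi\colon X\to Z$.

Suppose that $Z$ carries a complete metric $\lambda$ of curvature $-1$. The function $s=\log(1+|x|^2+|y|^2)$ satisfies $\Delta s\le C\lambda^2$ on $Z$ for some $C>0$. This is because, in a local coordinate at a puncture, $\Delta s$ is bounded while $\lambda\to\infty$. Let $\ell$ be the logarithm of the $\lambda$-length of $\Phi_*\xi$. The Schwarz--Pick lemma, applied to~\eqref{flow} with $\delta=1$, shows that $\ell\le\log(2B_k)$ on $\overline{X_{r_k}}$. Outside a discrete set, $\Delta\ell$ is the pullback of $\lambda^2$. Thus $C\ell-s\circ\Phi$ is subharmonic there. Being locally bounded above, it extends subharmonically to $X$. Admissibility gives
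\[
\tau(r_k)\le\int s\circ\Phi\,d\mu_{r_k}\le C\log(2B_k)+O(1),
\]
which contradicts~\eqref{small}.

Hence $Z$ is $\C$ or $\C\setminus\{0\}$. By Lemma~\ref{four}, the polynomial defining the curve has degree at most $4$ in each variable.\qed

\medskip
Our last lemma uses common right factors as in Eremenko and Rubel~\cite{ER}. The ramification argument is modelled on the theory of semiconjugate rational functions~\cite{Pak}.

\begin{la}\label{reduce}
Let $g$ be transcendental and entire, and let $h$ be nonconstant and entire. Suppose that the number of values of $h\circ g$ on $h^{-1}(w)$ is uniformly bounded for $w$ outside a countable set. Then there are entire functions $\ell,F$ and a differentially algebraic meromorphic function $A$ such that
\[
h=A\circ\ell\quad\text{and}\quad F\circ\ell=\ell\circ g.
\]
\end{la}
{\em Proof}.
It suffices to find $F$ as a holomorphic self-map of $\ell(\C)$. For if $\ell$ omits a value $c$, we write $\ell=c+\exp\ell_1$ and lift $F$ to an entire function $F_1$ with $F_1\circ\ell_1=\ell_1\circ g$.

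Given nonconstant entire functions $a,b$, identify two points of $\C$ if $(a,b)$ has the same value and parametrizes the same germ of a curve at both. The quotient is a noncompact Riemann surface which is a holomorphic image of $\C$, so it is $\C$ or $\C\setminus\{0\}$. Thus $(a,b)=(\pi,F)\circ k$, where $k$ is entire and $(\pi,F)$ is holomorphic on $k(\C)$ and injective outside a countable set.

Starting from $k_0=h$, we obtain in this way entire functions $k_n$ and maps $\pi_n,F_n\colon k_{n+1}(\C)\to k_n(\C)$ with
\[
k_n=\pi_n\circ k_{n+1},\qquad k_n\circ g=F_n\circ k_{n+1},\qquad\pi_n\circ F_{n+1}=F_n\circ\pi_{n+1}.
\]
The third identity follows from the first two. With countably many exceptions, the fibres of $\pi_0$ have bounded cardinality, and $F_{n+1}$ maps the fibres of $\pi_{n+1}$ injectively into fibres of $\pi_n$. By Picard's theorem the $\pi_n$ are rational, and their degrees do not increase. After replacing $h$ by some $k_n$ we may assume that all degrees equal $d$. If $d=1$, we take $\ell=h$ and $F=F_0\circ\pi_0^{-1}$.

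Let $d\ge2$, and put $p_m=\pi_0\circ\dots\circ\pi_{m-1}$ and $q_m=\pi_1\circ\dots\circ\pi_m$. Then $h=p_m\circ k_m$ and $p_m\circ F_m=F_0\circ q_m$. Moreover, $F_m$ is injective on all but countably many fibres of $q_m$. Near all but finitely many points $s$, the branches of $F_m\circ q_m^{-1}$ are therefore $d^m$ distinct holomorphic solutions $w$ of $p_m\circ w=F_0$. Since $\deg p_m=d^m$, their values at $s$ exhaust the fibre of $p_m$ over $F_0(s)$. So the local degree of $F_0$ at $s$ is a multiple of every local degree of $p_m$ over $F_0(s)$.

The function $F_0$ is not rational, as otherwise $T(r,h\circ g)=O(T(r,h))$, contrary to Lemma~\ref{gap}. It thus has an isolated essential singularity, near which it omits $\infty$. If all but finitely many of its $c_j$-points have multiplicity at least $\nu_j$, where the $c_j\in\C$ are distinct, then $\sum(1-1/\nu_j)\le1$ by the second fundamental theorem. Hence $p_m$ has either one finite critical value, or two, and in the latter case all local degrees over them are at most $2$. The set $V$ of finite critical values of $p_m$ increases with $m$, so it is independent of $m$ for large $m$. We consider only such $m$.

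Let $E$ be $\exp$ or $\cos$, followed by an affine map, so that $V$ consists of the omitted value or the two critical values of $E$, respectively. Let $\Gamma$ be the deck group of $E$. Its elements are the maps $z+2\pi ij$ or the maps $\pm z+2\pi j$, with $j\in\mathbb Z$. By the monodromy theorem the equation $p_m\circ w=E$ has $d^m$ solutions meromorphic in $\C$, and $\Gamma$ permutes them transitively.

Fix a germ $L$ of $E^{-1}\circ h$. Then $k_m=E_m\circ L$ for one of these solutions $E_m$. The common stabilizer $\Gamma_1$ of the $E_m$ has infinite index in $\Gamma$, so it contains no nontrivial translation. Thus $\Gamma_1$ is trivial or is generated by a map $2c-z$. Put $\theta(z)=z$ or $\theta(z)=(z-c)^2$ accordingly.

Continuation along a closed path outside $h^{-1}(V)$ changes $L$ by an element of $\Gamma_1$, because the $k_m$ are single-valued. Hence $\ell=\theta\circ L$ is single-valued. It is entire: in the exponential case $h$ must omit $V$, and in the cosine case $\ell$ is locally bounded. Since $E$ and the $E_m$ are invariant under $\Gamma_1$, each $k_m$ is a meromorphic function of $\ell$, and $h=A\circ\ell$ with the differentially algebraic entire function $A=E\circ\theta^{-1}$.

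Finally, a symmetry $\varphi$ of $\ell$ preserves $k_{m+1}$, and hence $k_m\circ g$ and $h\circ g$. So for any branches $L_1,L_2$ of $L$ at the relevant points we have $L_2\circ g\circ\varphi=\gamma\circ L_1\circ g$, where $\gamma\in\Gamma$ fixes every $E_m$. Therefore $\varphi$ preserves $\ell\circ g$. It follows that $\ell\circ g$ is constant on the noncritical fibres of $\ell$, and by continuity on all fibres. Thus $\ell\circ g=F\circ\ell$ with a holomorphic self-map $F$ of $\ell(\C)$.\qed

\section{Proofs of the theorems}
\noindent{\em Proof of Theorem~\ref{growth}}.
Suppose that the conclusion fails. For each $n$ we then have $M(r,h)>M(r,g^{n+1})$ for arbitrarily large $r$. By Lemma~\ref{gap}, condition~\eqref{fast} holds for $a=h$ and $b=g^n$. Since $f^n\circ h=h\circ g^n$, each symmetry of $g^n$ is a symmetry of $f^n\circ h$. Thus Lemma~\ref{key} applies with $u=f^n$.

By Lemma~\ref{lie}(a) and~(b) there is an operator $L$ such that $L_{f^n}=L$ for all large $n$. Let $d$ be its order. By Lemma~\ref{poincare} we can choose a repelling periodic point $z_0$ of $g$ and a disc $U$ about $z_0$ such that $h$ is univalent in $U$ and the coefficients of $L$ are holomorphic in $h(U)$.

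Let $Q_1$ be the Wronskian of the monomials $z^iY_0^j$, $0\le i,j\le4$. It is nonzero because $Q_1[\exp]\ne0$. If $d=0$, put $Q_2=1$. If $d\ge1$, fix a solution $v\ne0$ of $Lv=0$ in $h(U)$ and put
\[
Q_2=Y_1^{d+1}\,L\bigl(v(Y_0)/Y_1\bigr).
\]
This is a polynomial in $Y_1,\dots,Y_{d+1}$ with coefficients holomorphic in $h(U)\times h(U)$. It is nonzero since $Y_{d+1}$ occurs with coefficient $-v(Y_0)Y_1^{d-1}$.

Let $\varphi$ be a symmetry of some $g^n$, with source and target in $U$. It is also a symmetry of all later iterates, so we may take $n$ large. Lemma~\ref{key} gives $(Q_1Q_2)[h\circ\varphi\circ h^{-1}]=0$. This contradicts Lemma~\ref{dense}.\qed

\medskip
\noindent{\em Proof of Theorem~\ref{indep}}.
Suppose that $h,\dots,h\circ g^p$ and their derivatives are algebraically dependent over $\C(z)$, with $p$ minimal. Then $p\ge1$, and $h\circ g^p$ satisfies an algebraic differential equation over the differential field generated by $z,h,\dots,h\circ g^{p-1}$. Composing with $g^j$, we see that $h\circ g^{p+j}$ satisfies one over the differential field generated by $g^j,h\circ g^j,\dots,h\circ g^{p+j-1}$.

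Put $N=n+p$ and $G=g^N$. Let $\mathcal A$ be the $\C$-algebra generated by
\[
z,\quad g,\dots,g^N,\quad h,\dots,h\circ g^{p-1}
\]
and their derivatives. By induction, $h\circ G$ and its derivatives generate an extension of finite transcendence degree of the quotient field of $\mathcal A$. This extension contains all $h^{(i)}\circ G$. We thus have a relation
\begin{equation}\label{rel}
\sum_jh_jF_j(G)=0,
\end{equation}
where the $h_j\in\mathcal A$ are not all zero and the $F_j$ are distinct monomials in $h,h',\dots$.

Let $\rho$ be large with $M(\rho,h)\le M(\rho,g^n)$, and define $s$ by $M(s,g^{p-1})=\rho$. By~\eqref{polya} there is a constant $K$ such that, for $0\le i<p$,
\[
M(s,h\circ g^i)\le M\bigl(M(s,g^{p-1}),g^n\bigr)\le M(Ks,g^{N-1}).
\]
Choose $r\in[s/4,s/2]$ outside the exceptional set for $G$. Along the resulting sequence of radii, Lemma~\ref{gap} and Cauchy's estimates give $\mathcal A\subset\R(G)$. By~\eqref{rel} and Lemma~\ref{steinmetz}(b), the $F_j$ are linearly dependent over $\C(z)$. So $h$ is differentially algebraic, a contradiction.\qed

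\medskip
\noindent{\em Proof of Theorem~\ref{main}}.
We may take $P$ irreducible. It involves both variables, since $f\circ h$ and $h\circ g$ are nonconstant. If $w$ is not a pole of $f$, then $h\circ g$ takes at most $\deg P$ values on $h^{-1}(w)$. Let $\ell,F,A$ be as in Lemma~\ref{reduce}. Then $P(f\circ A,A\circ F)=0$. Locally $F$ is therefore a composition of $A$, $f$, an algebraic function and a branch of $A^{-1}$. Hence $F$ is differentially algebraic.

Theorem~\ref{growth}, applied to $F\circ\ell=\ell\circ g$, yields $n$ with $M(r,\ell)\le M(r,g^n)$ for large $r$. Compose a differential equation for $F$ with $\ell$ and use
\[
F^{(i)}\circ\ell=\Bigl(\frac1{\ell'}\,\partial\Bigr)^i(\ell\circ g).
\]
This gives a nontrivial algebraic relation between $\ell$, $\ell\circ g$ and their derivatives. By Theorem~\ref{indep}, $\ell$ is differentially algebraic. Hence so are $h=A\circ\ell$ and $g$, which is locally equal to $\ell^{-1}\circ F\circ\ell$.\qed

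\begin{thebibliography}{99}
\bibitem{AB}
M.~Aschenbrenner and W.~Bergweiler,
Julia's equation and differential transcendence.
Illinois J.\ Math.\ {\bf 59} (2015), 277--294; arXiv:1307.6381.

\bibitem{Bak58}
I.~N.~Baker,
Zusammensetzungen ganzer Funktionen.
Math.~Z.\ {\bf 69} (1958), 121--163.

\bibitem{Bak68}
I.~N.~Baker,
Repulsive fixpoints of entire functions.
Math.~Z.\ {\bf 104} (1968), 252--256.

\bibitem{BG}
I.~N.~Baker and F.~Gross,
On factorizing entire functions.
Proc.\ London Math.\ Soc.\ (3) {\bf 18} (1968), 69--76.

\bibitem{Ber95}
W.~Bergweiler,
Solution of a problem of Rubel concerning iteration and algebraic differential equations.
Indiana Univ.\ Math.\ J.\ {\bf 44} (1995), 257--267.

\bibitem{Ber05}
W.~Bergweiler,
Permutable entire functions satisfying algebraic differential equations.
arXiv:math/0511117 (2005).

\bibitem{BH}
W.~Bergweiler and A.~Hinkkanen,
On semiconjugation of entire functions.
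Math.\ Proc.\ Cambridge Philos.\ Soc.\ {\bf 126} (1999), 565--574.

\bibitem{Cas}
G.~Casale,
Enveloppe galoisienne d'une application rationnelle de $\mathbb P^1$.
Publ.\ Mat.\ {\bf 50} (2006), 191--202.

\bibitem{ER}
A.~Eremenko and L.~A.~Rubel,
The arithmetic of entire functions under composition.
Adv.\ Math.\ {\bf 124} (1996), 334--354.

\bibitem{GM}
J.~B.~Garnett and D.~E.~Marshall,
Harmonic measure.
Cambridge: Cambridge University Press 2005.

\bibitem{GO}
F.~Gross and C.~F.~Osgood,
A simpler proof of a theorem of Steinmetz.
J.\ Math.\ Anal.\ Appl.\ {\bf 143} (1989).

\bibitem{Hay64}
W.~K.~Hayman,
Meromorphic functions.
Oxford: Clarendon Press 1964.

\bibitem{HVW}
X.~Hua, R.~Vaillancourt and X.~L.~Wang,
Permutable functions concerning differential equations.
J.\ Aust.\ Math.\ Soc.\ {\bf 83} (2007), 369--384.

\bibitem{Ost}
A.~Ostrowski,
\"Uber Dirichletsche Reihen und algebraische Differentialgleichungen.
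Math.~Z.\ {\bf 8} (1920), 241--298.

\bibitem{Pak}
F.~Pakovich,
On semiconjugate rational functions.
Geom.\ Funct.\ Anal.\ {\bf 26} (2016), 1217--1243.

\bibitem{Ste80}
N.~Steinmetz,
\"Uber faktorisierbare L\"osungen gew\"ohnlicher Differentialgleichungen.
Math.~Z.\ {\bf 170} (1980), 169--180.

\bibitem{ZZ}
J.~H.~Zheng and Z.~Z.~Zhou,
Permutability of entire functions satisfying certain differential equations.
Tohoku Math.\ J.\ (2) {\bf 40} (1988), 323--330.
\end{thebibliography}
\end{document}
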